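\documentclass[12pt,oneside,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newtheorem*{MainA}{The Unit-regularity Criterion}
\newtheorem*{MainB}{Four Operations for Invertible Matrices}
\newtheorem*{MainC}{Three Operations on Each Side}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\LL}{\mathscr{L}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Separativity by elimination]{Separativity and diagonal reduction by direct elimination}
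\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{elementary operations, exchange rings, regular rings, separativity, unit-regular elements}
\subjclass[2020]{Primary 16E50, Secondary 15A20, 16E20}

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Ara, Goodearl, Nielsen, Pardo, and Perera on the separativity problem.

The first says that a regular ring is separative exactly when, in each of its corner rings, all elements $(1-aa')bac(1-a'a)$ are unit-regular. We obtain this from a single computation with $2\times 2$ matrices. The other two say that four elementary operations diagonalize any invertible $2\times 2$ matrix over a separative exchange ring, and that three row and three column operations diagonalize any $2\times 2$ matrix over a separative regular ring. We also verify that these counts are optimal.
\end{abstract}

\maketitle

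\section{Introduction}

Cancellation in direct sums has been a touchstone for module theory since Kaplansky's book \cite{Kaplansky}. Over a (von Neumann) regular ring, the finitely generated projective modules satisfy full cancellation only when the ring is unit-regular \cite[Theorem 2]{Handelman}. Ara, Goodearl, O'Meara, and Pardo \cite{AGOPEarly,AGOP} singled out a weaker law that holds far more widely. Write $\FP(R)$ for the class of finitely generated projective right modules over a ring $R$. Then $R$ is \emph{separative} if
\[
A\oplus A\cong A\oplus B\cong B\oplus B\ \Rightarrow\ A\cong B
\]
for all $A,B\in\FP(R)$. The \emph{separativity problem} asks whether this law can fail over a regular ring, or more generally over an exchange ring.

Ara, Goodearl, Nielsen, Pardo, and Perera \cite{AGNPP} recast the problem in terms of single elements and of $2\times 2$ matrices. Our purpose is to give simpler proofs of their three main theorems. The first concerns a regular ring $(R,\,')$ with an \emph{inner inverse operation}, meaning any map $a\mapsto a'$ such that $aa'a=a$.

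\begin{MainA}[Theorem \ref{Thm:Criterion}]
For a regular ring $(R,\,')$ to be separative, it is necessary and sufficient that
\[
(1-aa')bac(1-a'a)+(1-e)
\]
be unit-regular in $R$ whenever $e=e^2\in R$ and $a,b,c\in eRe$.
\end{MainA}

The other two count \emph{elementary operations}. Such an operation adds a left multiple of one row to the other row, or a right multiple of one column to the other column.

\begin{MainB}[Theorem \ref{Thm:Four} and Example \ref{Ex:Four}]
If $R$ is a separative exchange ring, then four elementary operations suffice to diagonalize any matrix in $\GL_2(R)$. Three do not always suffice.
\end{MainB}

\begin{MainC}[Theorem \ref{Thm:Six} and Example \ref{Ex:Six}]
If $R$ is a separative regular ring, then three row and three column operations suffice to diagonalize any matrix in $\M_2(R)$. In general neither number can be lowered, even if the other is unrestricted.
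\end{MainC}

In \cite{AGNPP}, the criterion is reached through a theory of one-sided and two-sided ``repeaters,'' together with a result on refinement monoids that localizes separativity to summands of $R_R$ \cite[Proposition 2.8 and Corollary 2.9]{AGOP}. It is then applied to matrices. We argue in the opposite direction. The elimination formulas of \cite[Proposition 7.1]{AGNPP}, with a suitable choice of inner inverse, turn the upper left entry of any matrix into a unit times an element $(1-aa')bac(1-a'a)$. Applied to the matrix of an isomorphism $C\oplus A\to C\oplus B$, this cancels $C$ directly. Neither repeaters nor the localization result is needed. The general idea of deducing cancellation from matrix reduction is older; see \cite{Evans} and \cite[Theorem 3.4]{AGOPEarly}.

Both reduction theorems follow the plan of \cite{AGOR}, which is to create a good entry and pivot on it. For invertible matrices, \cite[Propositions 6.6 and 6.8]{AGNPP} first replace the bottom row and then improve the entries in several stages. We instead decompose $R_R$ using the top row, cancel once, and read off two column operations that produce a unit. For arbitrary matrices, one short lemma and its mirror image replace \cite[Lemma 7.2 and Proposition 7.4]{AGNPP}.

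Section \ref{Sec:Background} lists the standard facts used in the proofs, and each later section proves one theorem. No result of \cite{AGNPP} is assumed.

\section{Unit-regularity and direct summands}\label{Sec:Background}

Rings are unital, modules are right modules, and homomorphisms act on the left. For an idempotent $e\in R$ we identify $eRe$ with $\End(eR)$. We write $A\lesssim B$ when $A$ is isomorphic to a direct summand of $B$.

An element $x$ is \emph{unit-regular} if $xux=x$ for some unit $u$, or equivalently if $x$ is an idempotent times a unit. This property survives multiplication by units on either side. If $x$ is a regular element of $\End(C)$, for a module $C$, then its kernel and image are direct summands, so
\begin{equation}\label{Eq:Split}
\ker(x)\oplus\im(x)\cong C\cong\coker(x)\oplus\im(x).
\end{equation}
For such $x$, Ehrlich's criterion (see \cite{Ehrlich} or the proof of \cite[Theorem 4.1]{Goodearl}) states that
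\begin{equation}\label{Eq:Ehrlich}
x\text{ is unit-regular in }\End(C)\ \Leftrightarrow\ \ker(x)\cong\coker(x).
\end{equation}

Regular rings are exchange rings, and over an exchange ring every $K\in\FP(R)$ has the finite exchange property; see \cite[Section 1]{AGOR}. Thus, if $K$ is a direct summand of $A\oplus B$, there are direct summands $X$ of $A$ and $Y$ of $B$ with
\begin{equation}\label{Eq:Exchange}
A\oplus B=K\oplus X\oplus Y.
\end{equation}
Then $K\cong A/X\oplus B/Y$, which gives the \emph{Riesz decomposition property}:
\begin{equation}\label{Eq:Riesz}
K\lesssim A\oplus B\ \Rightarrow\ K=K_1\oplus K_2\text{ with }K_1\lesssim A\text{ and }K_2\lesssim B.
\end{equation}

Separativity will be used only through the following easy part of \cite[Lemma 2.1]{AGOP}.

\begin{lemma}\label{Lemma:Cancel}
Let $R$ be separative, and let $A,B,C\in\FP(R)$. If $A\oplus C\cong B\oplus C$, with $C\lesssim A$ and $C\lesssim B$, then $A\cong B$.
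\end{lemma}
\begin{proof}
Adding a complement of $C$ in $A$ to both sides gives $A\oplus A\cong B\oplus A$. Symmetrically, $A\oplus B\cong B\oplus B$.
\end{proof}

Finally, put
\[
U(t):=\begin{bmatrix}1&t\\0&1\end{bmatrix}\quad\text{and}\quad L(t):=\begin{bmatrix}1&0\\t&1\end{bmatrix}.
\]
As $t$ ranges over a ring, these matrices form groups $\UU$ and $\LL$. Multiplying by one of them on the left (respectively, right) is an elementary row (respectively, column) operation.

\section{Detecting separativity by elimination}\label{Sec:Criterion}

\begin{definition}
An element of a regular ring $(S,\,')$ is \emph{special} if it equals $(1-aa')bac(1-a'a)$ for some $a,b,c\in S$.
\end{definition}

The next lemma is the key computation. The four operations are those of \cite[Proposition 7.1]{AGNPP}, except that we choose the second inner inverse so that a special element appears.

\begin{lemma}\label{Lemma:Corner}
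Let $(S,\,')$ be a regular ring, and let $M\in\M_2(S)$. Some matrix in $\UU\LL M\UU\LL$ has a unit times a special element as its upper left entry.
\end{lemma}
\begin{proof}
Let $[a,b]$ be the top row of $M$, and put $h:=(1-aa')b$. The top row of $MU(-a'-a'b)$ is $[a,\,h-aa']$. Hence the upper left entry of
\[
M_1:=MU(-a'-a'b)L(a)
\]
is $x:=ha$. Let $y$ be the entry beneath it. Put $r:=ax'x$ and $x^-:=r'ax'$. Then
\[
hr=x,\qquad x^-x=r'r,\qquad xx^-x=hrr'r=x.
\]
So the upper left entry of $U(x)L(-x^--yx^-)M_1$ is
\[
z:=x+x(y-x^-x-yx^-x)=xy(1-x^-x)=hry(1-r'r).
\]
Since $(1-aa')r=0$, the element $n:=rr'(1-aa')$ has square zero, and so $1-n$ is a unit. Moreover $nh=rr'h$, whence
\[
(1-n)z=(1-rr')\,h\,r\,y\,(1-r'r),
\]
which is special.
\end{proof}

A unit-regular corner is enough for cancellation.

\begin{lemma}\label{Lemma:CornerCancels}
Let $A,B,C\in\FP(R)$, and let $\varphi\colon C\oplus A\to C\oplus B$ be an isomorphism. If its component $z\colon C\to C$ is unit-regular in $\End(C)$, then $A\cong B$.
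\end{lemma}
\begin{proof}
Put $P:=C\oplus A$ and $B_1:=\varphi^{-1}(B)$. Identifying $P/B_1$ with $C$ via $\varphi$, the natural maps
\[
z\colon C\to P/B_1\quad\text{and}\quad w\colon B_1\to P/C\cong A
\]
have the same kernel $C\cap B_1$ and the same cokernel $P/(C+B_1)$. By \eqref{Eq:Split} and \eqref{Eq:Ehrlich}, these two modules are projective and isomorphic. In particular $\im(w)$ is a direct summand of $P/C$, so it too is projective. Therefore
\[
B\cong\ker(w)\oplus\im(w)\cong\coker(w)\oplus\im(w)\cong A.\qedhere
\]
\end{proof}

We can now prove the criterion, which is \cite[Corollary 3.22 with Lemma 4.5]{AGNPP}.

\begin{thm}\label{Thm:Criterion}
Let $(R,\,')$ be a regular ring. The following are equivalent:
\begin{itemize}
\item[\textup{(1)}] $R$ is separative.
\item[\textup{(2)}] Whenever $e=e^2\in R$ and $a,b,c\in eRe$, the element $x:=(1-aa')bac(1-a'a)+(1-e)$ is unit-regular in $R$.
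\end{itemize}
\end{thm}
\begin{proof}
For an idempotent $e$, put $C:=eR$ and $S:=eRe=\End(C)$. The rule $a^\dagger:=ea'e$ is an inner inverse operation on $S$, and $x=y+(1-e)$, where
\[
y:=(e-aa^\dagger)bac(e-a^\dagger a)\in S.
\]
On $R=C\oplus(1-e)R$, the map $x$ is the direct sum of $y$ and an identity map. So $x$ and $y$ have the same kernel and cokernel. By \eqref{Eq:Ehrlich}, condition (2) thus says that for every $e$, the special elements of $(S,\,^\dagger)$ are unit-regular in $S$. (This is an instance of an observation of Lam and Murray \cite{LamMurray}.)

$(1)\Rightarrow(2)$: The kernel of $y$ contains $a^\dagger aC\cong aC$, which is a direct summand of $C$. The cokernel of $y$ maps onto $C/(e-aa^\dagger)C\cong aC$. Also $aC$ maps onto $yC$, by applying $(e-aa^\dagger)b$ and then a projection of $C$ onto $yC$. These surjections split, so
\[
yC\lesssim aC\lesssim\ker(y)\quad\text{and}\quad yC\lesssim aC\lesssim\coker(y).
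\]
Lemma \ref{Lemma:Cancel} now cancels $yC$ from \eqref{Eq:Split}, giving $\ker(y)\cong\coker(y)$. Hence $y$ is unit-regular.

$(2)\Rightarrow(1)$: We first claim that for $C=eR$ and $A,B\in\FP(R)$,
\begin{equation}\label{Eq:Cyclic}
C\oplus A\cong C\oplus B,\quad C\lesssim A,\quad C\lesssim B\ \Rightarrow\ A\cong B.
\end{equation}
Write $A=C\oplus A_0$ and $B=C\oplus B_0$. An isomorphism $C\oplus C\oplus A_0\to C\oplus C\oplus B_0$ is a $3\times 3$ matrix of homomorphisms, whose upper left $2\times 2$ block lies in $\M_2(S)$. By Lemma \ref{Lemma:Corner} and (2), elementary operations on the first two rows and columns make the upper left entry unit-regular. The resulting matrix is still an isomorphism, so Lemma \ref{Lemma:CornerCancels} proves the claim.

Now suppose that $A\oplus A\cong A\oplus B\cong B\oplus B$. Since $A\lesssim B\oplus B$ and $A\lesssim R^n$ for some $n$, repeated use of \eqref{Eq:Riesz} gives $A=C_1\oplus\cdots\oplus C_k$ with $C_i\lesssim B$ and $C_i\lesssim R$ for each $i$. In the isomorphism
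\[
C_1\oplus\cdots\oplus C_k\oplus A\cong C_1\oplus\cdots\oplus C_k\oplus B,
\]
we may then cancel the $C_i$ one at a time, by \eqref{Eq:Cyclic}. Thus $A\cong B$.
\end{proof}

\begin{remark}\label{Rem:Core}
In \cite{AGNPP}, a ring is called \emph{core separative} if Lemma \ref{Lemma:Cancel} holds whenever $A\oplus C\cong R_R$. For $e=1$, this is the only case needed in the proof of $(1)\Rightarrow(2)$. So the special elements of a core separative regular ring are unit-regular.
\end{remark}

\section{Reducing invertible matrices}\label{Sec:Four}

We begin with the lower bound. Let $V$ be a vector space of countably infinite dimension, and put $E:=\End(V)$. This is a separative regular ring \cite[Section 1]{AGOR}.

\begin{example}\label{Ex:Four}
Some matrix in $\GL_2(E)$ cannot be diagonalized by three elementary operations.
\end{example}
\begin{proof}
Choose $x,y\in E$ with $xy=1\neq yx$. The matrix $M:=\left[\begin{smallmatrix}x&0\\1-yx&y\end{smallmatrix}\right]$ has inverse $\left[\begin{smallmatrix}y&1-yx\\0&x\end{smallmatrix}\right]$. Suppose that three operations carry $M$ to a diagonal matrix $D$. The diagonal entries of $D$ are units, so $D$ normalizes $\UU$ and $\LL$. Hence $M$ lies in $D\LL\UU\LL$ or in $D\UU\LL\UU$.

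In the first case some $ML(t)$ lies in $D\LL\UU$, so its upper left entry $x$ is a unit. In the second case some $MU(t)$ lies in $D\UU\LL$, so its lower right entry $v:=(1-yx)t+y$ is a unit. As $xv=1$, again $x$ is a unit. Either way we contradict $yx\neq 1$.
\end{proof}

The upper bound is \cite[Theorem 6.11]{AGNPP}. In the proof below, the device of applying Riesz decomposition twice is adapted from \cite[Lemma 2.7]{AGOP}.

\begin{thm}\label{Thm:Four}
If $R$ is a separative exchange ring and $M\in\GL_2(R)$, then $M\UU\LL\UU\LL$ contains a diagonal matrix.
\end{thm}
\begin{proof}
Let $K$ be the kernel of the top row of $M$, viewed as a surjection $[a,b]\colon R\oplus R\to R$. Then $K=M^{-1}(0\oplus R)$ is a direct summand isomorphic to $R$. By \eqref{Eq:Exchange}, there are right ideals $X$ and $Y$ such that $X\oplus Y$ is a complement of $K$ in $R\oplus R$. Thus $a$ is injective on $X$, and $b$ is injective on $Y$, and $R=aX\oplus bY$. Setting
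\[
X_0:=\{r\in R: ar\in bY\}\quad\text{and}\quad Y_0:=\{r\in R: br\in aX\},
\]
we obtain
\[
R=X\oplus X_0=Y\oplus Y_0,\qquad R\cong X\oplus Y,\qquad R\cong K\cong X_0\oplus Y_0.
\]

Since $X\lesssim Y\oplus Y_0$, by \eqref{Eq:Riesz} we can write $X=W_1\oplus Z_1$ with $W_1\lesssim Y$ and $Y_0\cong Z_1\oplus Y_1$. Since
\[
W_1\lesssim X_0\oplus Y_0\cong(X_0\oplus Z_1)\oplus Y_1,
\]
we can further write $W_1=W\oplus Z_2$ with $W\lesssim X_0\oplus Z_1$ and $Z_2\lesssim Y_1$. Put $Z:=Z_1\oplus Z_2$. Then $X=W\oplus Z$ and $Z\lesssim Y_0$, and Lemma \ref{Lemma:Cancel} cancels $W$ from
\[
W\oplus(Z\oplus X_0)=R\cong W\oplus(Z\oplus Y).
\]
So $Z\oplus X_0$ is isomorphic to $N:=aZ\oplus bY$. Note that $R=aW\oplus N$.

Now define two endomorphisms of $R_R$. Let $b_1$ agree with $b$ on $Y$ and map $Y_0$ onto $aZ$, which is possible as $Z\lesssim Y_0$. Let $u$ agree with $a$ on $W$ and map $Z\oplus X_0$ isomorphically onto $N$. Then $b_1R=N$ and $u$ is a unit. Because $bY_0\subseteq aX$ and $a(Z\oplus X_0)\subseteq N$, we have
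\[
(b_1-b)R\subseteq aR\quad\text{and}\quad(u-a)R\subseteq b_1R.
\]
Write $b_1=b+ap$ and $u=a+b_1q$. The top row of $MU(p)L(q)$ is then $[u,b_1]$.

Multiplying on the right by $U(-u^{-1}b_1)$ changes this row to $[u,0]$. By invertibility, the lower right entry is now a unit, and a fourth column operation clears the lower left entry.
\end{proof}

\section{Reducing arbitrary matrices}\label{Sec:Six}

Again we start with the lower bound, using the example from \cite[Section 7]{AGNPP}.

\begin{example}\label{Ex:Six}
There is a $2\times 2$ matrix over a separative regular ring whose diagonalization requires at least three row operations and at least three column operations.
\end{example}
\begin{proof}
Since $V\oplus V\cong V$, some row $[a,b]$ defines an isomorphism $E\oplus E\to E$. Column operations keep this row injective, so they never give it a zero entry. Put $M_1:=\left[\begin{smallmatrix}a&b\\0&0\end{smallmatrix}\right]$ and $M_2:=\left[\begin{smallmatrix}0&0\\a&b\end{smallmatrix}\right]$. Every matrix in $\LL\UU M_1$ or in $\UU\LL M_2$ has $[a,b]$ as a row. Hence, over $T:=E\times E$, the matrix $M:=(M_1,M_2)$ cannot be diagonalized by two row operations and any number of column operations.

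The transpose $M^{\rm t}$ has the mirror-image property over $T^{\rm op}$. Regularity and separativity pass to opposite rings and to finite products, so $(M,M^{\rm t})$ over $T\times T^{\rm op}$ is as required.
\end{proof}

The next lemma refines the familiar argument that unit-regularity implies stable rank one; see \cite[Proposition 4.12]{Goodearl}, and \cite{KhuranaLam} for single elements. Its last conclusion is what lets us use it on both sides of a matrix in succession.

\begin{lemma}\label{Lemma:Pivot}
Let $(R,\,')$ be a regular ring, and let $a,b\in R$ with $a$ unit-regular. There is some $t\in R$ such that $a+bt$ is unit-regular, $b\in(a+bt)R$, and $t\in R(a+bt)$.
\end{lemma}
\begin{proof}
Write $a=ev$ with $e$ an idempotent and $v$ a unit. If $t$ works for $e$, then $tv$ works for $a$, so assume that $a=e$. Put $g:=(1-e)b$ and $t:=g'gg'(1-e)$. Then
\[
te=eg=0,\qquad tg=tb=g'g,\qquad tbt=t.
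\]
It follows that $p:=e+gt$ is an idempotent, and that
\[
e+bt=p(1+ebt),\qquad pb=b,\qquad t(e+bt)=t.
\]
Since $(ebt)^2=0$, the factor $1+ebt$ is a unit. The three equalities now give the three conclusions.
\end{proof}

By Theorem \ref{Thm:Criterion} and Remark \ref{Rem:Core}, the following applies to every separative, or even core separative, regular ring. Together with Example \ref{Ex:Six}, it therefore proves \cite[Theorem 7.5]{AGNPP}.

\begin{thm}\label{Thm:Six}
Let $(R,\,')$ be a regular ring whose special elements are unit-regular. For every $M\in\M_2(R)$, the set $\LL\UU\LL M\UU\LL\UU$ contains a diagonal matrix.
\end{thm}
\begin{proof}
By Lemma \ref{Lemma:Corner}, the set $\Omega:=\UU\LL M\UU\LL$ contains a matrix whose upper left entry is unit-regular. Note that $\UU\Omega\LL=\Omega$. Multiplying on the right by $L(t)$, with $t$ from Lemma \ref{Lemma:Pivot}, we find $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\Omega$ with $a$ unit-regular and $b\in aR$.

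Lemma \ref{Lemma:Pivot}, applied in the opposite ring, gives $s\in R$ such that $z:=a+sc$ satisfies $c\in Rz$ and $s\in zR$. Then $a=z-sc\in zR$, and hence $b+sd\in zR$. So for some $p,q\in R$,
\[
U(s)\begin{bmatrix}a&b\\c&d\end{bmatrix}=\begin{bmatrix}z&zp\\qz&d\end{bmatrix}\in\Omega.
\]
Multiplying on the left by $L(-q)$ and on the right by $U(-p)$ makes this matrix diagonal.
\end{proof}

\end{document}
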